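\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\besq}{{\tt BESQ}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Immigration and emigration in Brownian local times]{Squared Bessel processes with arbitrary immigration and emigration in Brownian local times: existence and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion, local times, squared Bessel processes, right inverses, Skorokhod embedding}
\subjclass[2020]{60J55, 60J80, 60G40}

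\begin{abstract}
Pitman and Winkel split the local times of Brownian motion, along an increasing family of stopping times, into independent squared Bessel processes of dimensions $\delta$ and $-\delta$. We show that the constant dimension can be replaced by any Radon measure. Among the splittings that do not look above their current level, no others have independent parts. If independence is not required and the stopping times may be randomized, then every squared Bessel process with adapted immigration can be embedded. We also prove that the embedding is rigid: the law of a single component of negative dimension determines that component almost surely, and in constant dimension it determines the stopping times below the absorption level. The law of the component of positive dimension does not determine the stopping times. This settles the first of three questions of Pitman and Winkel. We also answer the third.
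\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\beta$ be a standard Brownian motion. For every c\`adl\`ag function $F$ on $[0,\infty)$, the equation
\begin{equation}\label{sde}
Y(x)=F(x)+2\int_0^x\sqrt{Y^+(y)}\,d\beta(y),\qquad x\ge0,
\end{equation}
has a unique strong solution, see Lemma \ref{lmeq}. For $v\ge0$ and a Radon measure $\nu$ on $[0,\infty)$, we write
\begin{itemize}[leftmargin=.7cm]
\item $\besq_0(\nu)$ for the law of $Y$ when $F(x)=\nu[0,x]$;
\item $\besq_v(-\nu)$ for the law of $Y^+$ when $F(x)=v-\nu[0,x]$.
\end{itemize}
These are Feller branching diffusions with immigration $\nu$ and emigration $\nu$, respectively. The second is absorbed at its first zero. An atom of $\nu$ at $0$ changes the initial value. For $\nu(dx)=\delta\,dx$ we obtain the squared Bessel processes $\besq_0(\delta)$ and $\besq_v(-\delta)$.

Let $B$ be a Brownian motion started at $0$, relative to a filtration $(\cF_t)$ that satisfies the usual conditions. Let $L(x,t)$ be its jointly continuous local time and put $\tau(v)=\inf\{t\colon L(0,t)>v\}$. With a right-continuous increasing family of stopping times $S=(S(x),x\ge0)$ we associate
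\begin{equation}\label{profiles}
\begin{gathered}
Y(x)=L(x,S(x)),\\
Y_v(x)=L(x,S(x)\wedge\tau(v)),\qquad Y_v'(x)=L(x,\tau(v))-Y_v(x).
\end{gathered}
\end{equation}
We call $Y$ the \emph{profile} of $S$. By the second Ray--Knight theorem, $Y_v+Y_v'$ is a $\besq_v(0)$.

Pitman and Winkel \cite[Theorem 3]{PW} found for each $\delta>0$ a family $S_\delta$, an inverse local time of a skew Brownian motion driven by $B$, for which $Y$ is a $\besq_0(\delta)$, each $Y'_v$ is a $\besq_v(-\delta)$, and $Y$ is independent of $(Y'_v,v\ge0)$. Later A\"id\'ekon, Hu and Shi \cite{AHS} showed that all Ray--Knight processes are driven by one white noise,
\begin{equation}\label{noise}
W(g)=\int_0^\infty g\big(L(B(t),t),B(t)\big)\,dB(t),\qquad g\in L^2((0,\infty)^2).
\end{equation}
A\"id\'ekon, Wang and Yu \cite[Theorem 1.4]{AWY} identified the profile of $S_\delta$ as the solution of the squared Bessel equation of dimension $\delta$ driven by $W$. We consider the general problem behind these results:
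\begin{center}
Which processes can be embedded in this way, and when is the embedding unique?
\end{center}

Call $S$ a \emph{frontier} if $S(x)<\infty$ and $B(S(x))=x$ for all $x\ge0$. A frontier is \emph{natural} if it consists of stopping times of the completed filtration of $B$. Each $S_\delta$ is a natural frontier. The inverse $G(t)=\inf\{x\colon S(x)>t\}$ of a frontier is continuous, increasing and adapted. We define the \emph{flux} of the frontier as
\begin{equation}\label{flux}
A(x)=K(S(x)),\qquad\text{where}\quad K(t)=\lim_{h\downarrow0}\frac1h\int_0^t1\{0\le B(s)-G(s)<h\}\,ds
\end{equation}
is the semimartingale local time of $B-G$ at $0$. Our first result extends \cite[Theorem 3 and Corollary 4]{PW} from multiples of Lebesgue measure to all Radon measures.

\begin{theorem}\label{thmnu}
For every Radon measure $\nu$ on $[0,\infty)$ there is a natural frontier $S_\nu$ with flux $A(x)=\nu[0,x]$ and the following properties.
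\begin{enumerate}[leftmargin=.9cm,label={\rm(\roman*)}]
\item $Y$ is a $\besq_0(\nu)$, each $Y_v'$ is a $\besq_v(-\nu)$, and $Y$ is independent of $(Y'_v,v\ge0)$.
\item The absorption level $\zeta(v)$ of $Y_v'$ is a.s.\ equal to $G(\tau(v))<\infty$. Let $\nu_v$ be the restriction of $\nu$ to $[0,\zeta(v))$ plus an atom of size $Y_v'(\zeta(v)-)$ at $\zeta(v)$, where $Y_v'(0-)=v$. Given $Y_v'$, the process $Y_v$ is a $\besq_0(\nu_v)$.
\item If $0=\nu^0\le\nu^1\le\dots\le\nu^k$, then $S_{\nu^0}\le\dots\le S_{\nu^k}$ a.s. The successive differences of their profiles are independent, with laws $\besq_0(\nu^j-\nu^{j-1})$.
\end{enumerate}
\end{theorem}

The next theorem says that there is only one way to embed a process of negative dimension. It assumes no independence, it uses only one value of $v$, and $(\cF_t)$ may be larger than the filtration of $B$.

\begin{theorem}\label{thmrigid}
Fix $v>0$ and a Radon measure $\nu$. Let $S$ be any right-continuous increasing family of stopping times for which $Y_v'$ has the law $\besq_v(-\nu)$.
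\begin{itemize}[leftmargin=.7cm]
\item Almost surely, $Y'_v$ equals the process that \eqref{profiles} associates with $S_\nu$.
\item If $S$ is a frontier, or if $\nu(dx)=\delta\,dx$ with $\delta>0$, then almost surely $S(x)=S_\nu(x)$ for all $x<\zeta(v)$.
\end{itemize}
\end{theorem}

Since $\zeta(v)\to\infty$ as $v\to\infty$, it follows that $S_{\delta\,dx}$ is the frontier $S_\delta$ of \cite{PW}.

We now let the immigration be random. The noise \emph{below} or \emph{above} $x$ means the restriction of $W$ to $(0,\infty)\times(0,x]$ or to $(0,\infty)\times(x,\infty)$. Call a frontier \emph{level-adapted} if, for every $x$, the noise above $x$ is independent of the pair formed by $(Y(y),y\le x)$ and the noise below $x$. The frontiers $S_\nu$ will be level-adapted by construction.

\begin{theorem}\label{thmall}
For a pair $(Y,A)$ of non-negative c\`adl\`ag processes, the following are equivalent.
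\begin{enumerate}[leftmargin=.9cm,label={\rm(\alph*)}]
\item For some $B$ and $(\cF_t)$, there is a level-adapted frontier whose profile and flux have the joint law of $(Y,A)$.
\item $A$ is increasing and, in some filtration to which $(Y,A)$ is adapted, $Y-A$ is a continuous local martingale from $0$ with quadratic variation $4\int_0^xY(y)\,dy$.
\end{enumerate}
\end{theorem}

Thus the immigration may be singular, may jump, and may depend on the past in any way. The filtration has to be enlarged in general, because Blumenthal's law forces $\bP(Y(0)=0)\in\{0,1\}$ for a natural frontier. For well-posed diffusions no enlargement is needed.

\begin{corollary}\label{cordiff}
Let $b\colon[0,\infty)^2\to[0,\infty)$ be Borel and let $\nu$ be a Radon measure. Suppose that
\[
Y(x)=\nu[0,x]+\int_0^xb(y,Y(y))\,dy+2\int_0^x\sqrt{Y(y)}\,d\beta(y),\qquad x\ge0,
\]
has a non-negative weak solution, unique in law. Then this is the law of the profile of a natural frontier. The profile is adapted to the filtration of $W$, and the flux is $\nu[0,x]+\int_0^xb(y,Y(y))\,dy$.
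\end{corollary}

Within the class of Theorem \ref{thmall}, independence singles out the frontiers of Theorem \ref{thmnu}.

\begin{theorem}\label{thmind}
For a level-adapted frontier $S$, the profile $Y$ is independent of $(Y_v',v\ge0)$ if and only if $S=S_\nu$ a.s.\ for some Radon measure $\nu$.
\end{theorem}

Theorem \ref{thmrigid} has no analogue in positive dimension, and level-adaptedness cannot be omitted from Theorems \ref{thmall} and \ref{thmind}.

\begin{proposition}\label{propex}\leavevmode
\begin{enumerate}[leftmargin=.9cm,label={\rm(\alph*)}]
\item For every $\delta>0$ there is a natural level-adapted frontier $S$ whose profile is a $\besq_0(\delta)$, and yet $\bP(S=S_\delta)=0$.
\item There is a natural frontier, not of the form $S_\nu$, whose profile is independent of $(Y_v',v\ge0)$.
\item There is a natural frontier whose profile does not have the law of any process $Y$ in Theorem \ref{thmall}(b).
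\end{enumerate}
\end{proposition}

Pitman and Winkel end their introduction with three questions. The first asks whether the law of the profile identifies $S_\delta$. By Proposition \ref{propex}(a) the answer is no for every $\delta$, while by Theorem \ref{thmrigid} the laws of the $Y_v'$ do identify it. Their third question asks for a converse to the additivity of dimensions $\delta$ and $-\delta$. Here the answer is yes.

\begin{proposition}\label{propconv}
Let $\delta,v>0$. Let $Y'$ be a non-negative right-continuous process absorbed at its first zero $\zeta\le\infty$. Given $Y'$, let $Y$ be a $\besq_0(\delta\,1\{x\le\zeta\}dx)$. If $Y+Y'$ is a $\besq_v(0)$, then $Y'$ is a $\besq_v(-\delta)$.
\end{proposition}

We do not treat the second question of \cite{PW}, and we have no description of the profile laws of frontiers that are not level-adapted.

Section \ref{secexist} contains the constructions and Section \ref{secrigid} the uniqueness results. Propositions \ref{propex} and \ref{propconv} are proved in Section \ref{secex}. Section \ref{seclit} discusses related work.

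\section{Proofs of Theorems \ref{thmnu} and \ref{thmall} and Corollary \ref{cordiff}}\label{secexist}

Write $\tau_x(a)=\inf\{t\colon L(x,t)>a\}$ and $Z_v=L(\,\cdot\,,\tau(v))$, so that $Y'_v=(Z_v-Y)^+$. Let $\bD$ be the set of non-negative dyadic rationals, and put $\lfloor x\rfloor_n=2^{-n}\lfloor2^nx\rfloor$. We set $S(0-)=Y(0-)=0$. If $T$ is a finite stopping time with $B(T)=x$, then a.s.\ $L(x,\,\cdot\,)$ increases immediately after $T$, so $T=\tau_x(L(x,T))$. This has three consequences.
\begin{enumerate}[leftmargin=1.1cm,label=(F\arabic*)]
\item For a frontier and fixed $x$, we have $S(x)=\tau_x(Y(x))$ a.s.
\item Let $(T(r),r\in\bD)$ be increasing finite stopping times with $B(T(r))=r$, such that $L(r,T(r))$ is right-continuous on $\bD$. Then $S(x)=\inf_{r>x}T(r)$ is a frontier, and it agrees a.s.\ with $T$ on $\bD$.
\item For a frontier and fixed $x$, we have $\{Y'_v(x)>0\}=\{S(x)<\tau(v)\}=\{x<G(\tau(v))\}$ a.s. So if $Y_v'$ is absorbed at its first zero, then this zero is $G(\tau(v))$.
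\end{enumerate}

We say that $W$ is a white noise relative to a filtration $(\cG_x)$ if the noise below $x$ is $\cG_x$-measurable and the noise above $x$ is independent of $\cG_x$. For an adapted c\`adl\`ag process $Y$ we then write
\[
I(Y)(x)=2\int_0^xW\big((0,Y^+(y-)],dy\big)
\]
for the stochastic integral of \cite{Walsh}. It is a continuous local martingale, and $I(Y)-I(\widetilde Y)$ has quadratic variation $4\int_0^x|Y^+-\widetilde Y^+|\,dy$. We use the following form of the Ray--Knight theorem.

\begin{lemma}[A\"id\'ekon, Hu and Shi \cite{AHS}, in the form of {\cite[Section 5.1]{AWY}}]\label{lmahs}
Formula \eqref{noise} defines a white noise. For $r,a\ge0$, the process $\Phi(x)=L(x,\tau_r(a))$, $x\ge r$, is the strong solution of $\Phi(x)=a+2\int_r^xW((0,\Phi(y)],dy)$.
\end{lemma}

The equation remains valid when $a$ is random and $\cG_r$-measurable. This is clear if $a$ takes countably many values. The general case follows by approximation from above, since $\tau_r$ is right-continuous.

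The next two lemmas are routine applications of the method of Yamada and Watanabe \cite{YW}. See Dawson and Li \cite{DL} for equations driven by white noise.

\begin{lemma}\label{lmyw}\leavevmode
\begin{enumerate}[leftmargin=.9cm,label={\rm(\alph*)}]
\item Let $N_n$ be continuous local martingales from $0$ with $d\langle N_n\rangle\le4(|N_n|+\eta_n)\,dx$, where $\eta_n\ge0$ is progressive. If $\int_0^p\eta_n\,dx\to0$ in probability, then $\sup_{[0,p]}|N_n|\to0$ in probability.
\item Let $D=F+N$, where $F$ is adapted, c\`adl\`ag and decreasing, and $N$ is a continuous local martingale with $d\langle N\rangle\le4|D|\,dx$. Then $D$ stays non-positive from the first level at which it is non-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Take even convex $C^2$ functions $\varphi_k$, vanishing near $0$, with $|z|-1/k\le\varphi_k(z)\le|z|$, $|z|\varphi_k''(z)\le1/k$ and $\varphi_k''$ bounded. If $\rho\le p$ is a stopping time with $\int_0^\rho\eta_n\,dx\le\eps$, then It\^o's formula gives
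\[
\bE|N_n(\rho)|\le(1+2p)/k+2\eps\sup\varphi_k''.
\]
Let $\rho$ be the minimum of $p$ and the first level at which $|N_n|$ reaches a given height or $\int\eta_n\,dx$ reaches $\eps$. Letting $n\to\infty$, $\eps\to0$ and $k\to\infty$ proves (a).

For (b), apply It\^o's formula to $\varphi_k(D^+)$, starting from the level $\rho$ in question. The terms due to $F$ are non-positive. So $\bE[\varphi_k(D^+(\rho+x));\rho<\infty]\le2x/k$, and we let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lmeq}
Let $W$ be any white noise relative to $(\cG_x)$ and let $F$ be adapted and c\`adl\`ag. Then
\begin{equation}\label{weq}
Y=F+I(Y)
\end{equation}
has a unique adapted c\`adl\`ag solution, and this solution is adapted to the filtration of $(F,W)$. If $Y_n$ is the solution for $F_n$ and $\int_0^p|F_n-F|\,dx\to0$ in probability, then $I(Y_n)\to I(Y)$ in probability, uniformly on $[0,p]$. If $\widetilde F-F$ is non-negative and increasing, then the solutions satisfy $\widetilde Y\ge Y$. The same statements hold for \eqref{sde}.
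\end{lemma}

\begin{proof}
For solutions $Y$ and $\widetilde Y$ with data $F$ and $\widetilde F$, the local martingale $N=I(Y)-I(\widetilde Y)$ satisfies $d\langle N\rangle\le4|Y-\widetilde Y|\,dx\le4(|N|+|F-\widetilde F|)\,dx$. So Lemma \ref{lmyw} gives uniqueness, continuity and comparison.

For existence, let $F_n(x)=\lfloor F(\lfloor x\rfloor_n)\rfloor_n$. The equation for $F_n$ is solved by concatenating the strong solutions provided by Lemma \ref{lmahs}, with constant pieces after negative starting values. By Lemma \ref{lmyw}(a) the sequence $I(Y_n)$ is Cauchy, and $F+\lim I(Y_n)$ solves \eqref{weq}. The proof for \eqref{sde} is identical, as $(\sqrt y-\sqrt z)^2\le|y-z|$.
\end{proof}

For deterministic $F$, the solution of \eqref{weq} is a weak solution of \eqref{sde}, so the two have the same law. The solution was built as a limit in probability of fixed functionals of $(F,W)$. Hence, if $F$ is measurable for a $\sigma$-field independent of $W$, we may condition on that $\sigma$-field and treat $F$ as deterministic.

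We now turn to frontiers. The process $G$ equals $x$ on $[S(x-),S(x)]$, and $B=x$ at both ends of this interval. So $dG$ is carried by $\{B=G\}$, and Tanaka's formula gives, for $x\ge0$,
\begin{equation}\label{tanaka}
\begin{aligned}
K(t)&=2(B(t)-G(t))^+-2\int_0^t1\{B>G\}\,dB,\\
L(x,t)&=2(B(t)-x)^+-2\int_0^t1\{B>x\}\,dB.
\end{aligned}
\end{equation}
Subtracting at $t=S(x)$ yields $Y(x)-A(x)=2\int_0^\infty1\{G<B\le x\}\,dB$. For two frontiers $S$ and $\widetilde S$, the difference of these integrals has total quadratic variation $4\int_0^x|Y-\widetilde Y|\,dy$, by the occupation formula. So for $\eps,\eta>0$,
\begin{equation}\label{stab}
\bP\big(|(Y-A)(x)-(\widetilde Y-\widetilde A)(x)|>\eps\big)\le\frac{4\eta}{\eps^2}+\bP\Big(\int_0^x|Y-\widetilde Y|\,dy\ge\eta\Big).
\end{equation}

Fix $n$ and put $r_k=k2^{-n}$. Increasing finite stopping times $\sigma_k$, $k\ge0$, with $B(\sigma_k)=r_k$ define the \emph{step frontier}
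\[
S(x)=\inf\{t\ge\sigma_k\colon B(t)>x\},\qquad r_k\le x<r_{k+1}.
\]
Its profile on $[r_k,r_{k+1})$ is $L(x,\sigma_k)=L(x,\tau_{r_k}(Y(r_k)))$. By \eqref{flux}, $K$ has the increments of $L(r_k,\,\cdot\,)$ on $[S(r_k-),\sigma_k]$. Elsewhere $B\le G$, and $K$ is constant by \eqref{tanaka}. So the flux of a step frontier is the sum of the jumps of its profile.

For any frontier $S$, let $Y^{[m]}$ and $A^{[m]}$ be the profile and flux of the step frontier defined by $\sigma_k=S(k2^{-m})$. For $r\in\bD$ and large $m$ we have $Y^{[m]}(r)=Y(r)$. Moreover
\[
\int_0^r|Y-Y^{[m]}|\,dy\le Q_m:=\int_0^r\Big(L\big(y,S(\lfloor y\rfloor_m+2^{-m})\big)-L\big(y,S(\lfloor y\rfloor_m)\big)\Big)dy,
\]
and $Q_m\to0$ a.s., since $S$ has only countably many jumps. By \eqref{stab},
\begin{equation}\label{fluxapprox}
\bP\big(|A(r)-A^{[m]}(r)|>\eps\big)\le4\eta/\eps^2+\bP(Q_m\ge\eta).
\end{equation}

\begin{lemma}\label{lmlevel}
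The profile and flux of a level-adapted frontier satisfy $Y=A+I(Y)$.
\end{lemma}

\begin{proof}
By definition, $W$ is a white noise relative to the filtration of $(W,Y)$. Lemma \ref{lmahs} with random starting values gives $Y^{[m]}=A^{[m]}+I(Y^{[m]})$. Let $m\to\infty$ at dyadic levels, using \eqref{fluxapprox} and $Q_m\to0$, and conclude by right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnu}]
Let $Y$ solve \eqref{weq} with $F(x)=\nu[0,x]$. Define a natural step frontier $S_n$ by $\sigma_{-1}=0$ and
\begin{equation}\label{rec}
\sigma_k=\tau_{r_k}\big(L(r_k,\sigma_{k-1})+J_k\big),\qquad k\ge0,
\end{equation}
where $J_0=\nu\{0\}$ and $J_k=\nu(r_{k-1},r_k]$. By Lemma \ref{lmahs} and induction on $k$, its profile $Y_n$ solves \eqref{weq} with $F_n(x)=\nu[0,\lfloor x\rfloor_n]$. By Lemma \ref{lmeq}, along a subsequence, $Y_n(r)\to Y(r)$ a.s.\ for all $r\in\bD$. Along this subsequence put $T(r)=\liminf S_n(r)$. These are increasing stopping times, finite by (F1). By continuity, $B(T(r))=r$ and $L(r,T(r))=Y(r)$. So (F2) gives a natural frontier $S_\nu$ with profile $Y$. It is level-adapted because $Y$ is adapted to $W$. By Lemma \ref{lmlevel} its flux is $\nu[0,x]$.

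Next we split the noise along $Y$, as is done along flow lines in \cite[Section 3]{AWY}. With an independent white noise $W'$, define
\begin{align*}
W_1(g)&=\int g(l,x)\big(1\{l\le Y(x-)\}\,W(dl,dx)+1\{l>Y(x-)\}\,W'(dl,dx)\big),\\
W_2(g)&=\int g(l-Y(x-),x)\,1\{l>Y(x-)\}\,W(dl,dx).
\end{align*}
By L\'evy's characterization these are independent white noises. Denote their integrals by $I_1$ and $I_2$. Since $I(Y)=I_1(Y)$, Lemma \ref{lmeq} shows that $Y$ is a function of $W_1$.

Let $D=Z_v-Y$ and let $\zeta$ be the first level at which $D\le0$. By Lemma \ref{lmyw}(b), $Y_v'=D^+$ vanishes from $\zeta$ on. So $\zeta=G(\tau(v))$ by (F3). The process $\widehat D=v-\nu[0,\,\cdot\,]+I_2(D)$ agrees with $D$ on $[0,\zeta]$ and decreases afterwards. Hence $\widehat D^+=Y_v'$, and $\widehat D$ solves \eqref{weq} with $F=v-\nu[0,\,\cdot\,]$ and noise $W_2$. Thus $Y'_v$ is a $\besq_v(-\nu)$ and a function of $W_2$. This proves (i).

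The process $Y_v=Y\wedge Z_v$ equals $Y$ before $\zeta$, jumps by $Y_v'(\zeta-)$ at $\zeta$, and equals $Z_v$ from then on. So $Y_v=\nu_v[0,\,\cdot\,]+I(Y_v)$, and $I(Y_v)=I_1(Y_v)$ because $Y_v\le Y$. Conditioning on $W_2$ gives (ii).

In (iii), the profiles are ordered by Lemma \ref{lmeq}, and so the frontiers are ordered by (F1). Split the noise along the profile for $\nu^1$. The differences between the later profiles and this one solve \eqref{weq} for the measures $\nu^j-\nu^1$ and the noise $W_2$. The splitting applies to any white noise, so (iii) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}]
Lemma \ref{lmlevel} shows that (a) implies (b). Assume (b). On an extended space, $Y$ solves \eqref{sde} with $F=A$. Let $Y_n\ge0$ solve \eqref{sde} with the same $\beta$ and with $F(x)=A_n(x):=A(\lfloor x\rfloor_n)$. By Lemma \ref{lmeq}, $(Y_n(r),A_n(r))\to(Y(r),A(r))$ in probability for each $r\in\bD$.

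Given its past up to level $r_k$, the process $Y_n$ evolves on $[r_k,r_{k+1})$ as a $\besq(0)$. Its jump at $r_k$ is non-negative. Write the conditional law of this jump given $Y_n|_{[0,r_k)}$ as the law of $j_k(Y_n|_{[0,r_k)},U)$, with $j_k\ge0$ measurable and $U$ uniform. Now take a Brownian motion $B$ and independent uniform variables $U_k$ that are $\cF_0$-measurable. Define a step frontier $S_n$ by \eqref{rec}, where $J_k$ is $j_k$ evaluated at $U_k$ and the profile already built on $[0,r_k)$. This $J_k$ is $\cF_{\sigma_{k-1}}$-measurable, so the $\sigma_k$ are stopping times. By Lemma \ref{lmahs} and induction, $S_n$ is level-adapted and its profile has the law of $Y_n$. Its flux is the sum of the jumps of the profile. So its profile and flux have the law of $(Y_n,A_n)$, and we denote them by the same letters.

We pass to the limit by compactness of randomized stopping times, an idea of Baxter and Chacon \cite{BC}. By (F1), the laws of $(B,(S_n(r),A_n(r))_{r\in\bD})$ are tight. Let $(B,(T(r),A^*(r))_{r\in\bD})$ be a subsequential limit in law. As the law of $B$ is fixed, Lusin's theorem shows that the convergence holds jointly with $L$ and with the values of $W$ on dyadic rectangles. Hence $T$ is increasing, $B(T(r))=r$, and $(L(r,T(r)),A^*(r))_{r\in\bD}$ has the law of $(Y(r),A(r))_{r\in\bD}$. Independence is preserved by weak limits, so
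\begin{itemize}[leftmargin=.7cm]
\item for each $t$, the pair $(B(\,\cdot\wedge t),(T(r)\wedge t)_{r\in\bD})$ is independent of $B(t+\cdot\,)-B(t)$;
\item for each $x\in\bD$, the pair formed by $(L(r,T(r)))_{r\le x}$ and the noise below $x$ is independent of the noise above $x$.
\end{itemize}
The pairs in the first point generate a filtration. In its usual augmentation, $B$ is a Brownian motion and the $T(r)$ are stopping times. By (F2), $T$ extends to a frontier $S$, and $S$ is level-adapted by the second point.

It remains to identify the flux of $S$. For fixed $m$, both $A^{[m]}(r)$ and $Q_m$ are continuous functions of $L$ and of finitely many values of the frontier at dyadic levels. Apply \eqref{fluxapprox} to $S_n$ and let $n\to\infty$. The portmanteau theorem gives \eqref{fluxapprox} for $S$ with $A^*(r)$ in place of the flux. So $A^{[m]}(r)$ converges in probability both to $A^*(r)$ and to the flux of $S$ at $r$, and the two agree.
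\end{proof}

\begin{proof}[Proof of Corollary \ref{cordiff}]
Theorem \ref{thmall} and Lemma \ref{lmlevel} give a level-adapted frontier $S$ with the stated flux, whose profile solves
\begin{equation}\label{beq}
Y(x)=\nu[0,x]+\int_0^xb(y,Y(y))\,dy+I(Y)(x).
\end{equation}
We follow the local time argument of \cite[Section IX.3]{RY}. Let $Y$ and $\widetilde Y$ solve \eqref{beq} in a common filtration. Then $D=Y-\widetilde Y$ is continuous and $d\langle D\rangle=4|D|\,dx$, so its local time at $0$ vanishes \cite[Lemma IX.3.3]{RY}. By Tanaka's formula, $Y\vee\widetilde Y$ also solves \eqref{beq}. All three processes have the same law, so $Y=\widetilde Y$.

As in \cite{YW}, apply this to two copies of the profile that are conditionally independent given $W$. Level-adaptedness ensures that $W$ is a white noise in their joint filtration. It follows that $Y$ is a function of $W$, and by level-adaptedness it is adapted to $W$. By (F1), $S(x)$ is then a function of $B$. Since $B$ is an $(\cF_t)$-Brownian motion,
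\[
1\{S(x)\le t\}=\bP(S(x)\le t\mid B)=\bP(S(x)\le t\mid B(s),s\le t)\quad\text{a.s.}
\]
So $S$ is natural.
\end{proof}

\section{Proofs of Theorems \ref{thmrigid} and \ref{thmind}}\label{secrigid}

Fix $v>0$ and abbreviate $\tau=\tau(v)$ and $Y'=Y_v'$. We show that the law of $Y'$ determines the flux, and that the flux determines the frontier. The first lemma is the tool for the second claim.

\begin{lemma}\label{lmpath}
Let $S$ and $\widetilde S$ be frontiers with $(G-\widetilde G)(K-\widetilde K)\ge0$ on $[0,\tau]$ a.s. Then $Y_v=\widetilde Y_v$ a.s.
\end{lemma}

\begin{proof}
Stop all processes at $\tau$. By \eqref{tanaka},
\[
N:=2\int_0^\cdot\big(1\{B>\widetilde G\}-1\{B>G\}\big)dB=2(B-\widetilde G)^+-2(B-G)^++K-\widetilde K.
\]
By hypothesis, the local martingale $N$ therefore lies between $0$ and $D:=2(G-\widetilde G)+K-\widetilde K$. The process $D$ is continuous and has finite variation.

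Let $\ell$ be the local time of $N$ at $0$. The local times of a continuous local martingale are continuous in space, so $\ell$ does not grow on an interval where $N\ge0$ or on one where $N\le0$. Hence $d\ell$ is carried by $\{D=0\}$. Put $X=|D|-|N|\ge0$. By Tanaka's formula, $\int1\{X=0\}\,dX$ is increasing. As $X=N=0$ on $\{D=0\}$, the process
\[
\int1\{D=0\}\,dX=\int1\{D=0\}\,d|D|-\int1\{D=0\}\,d|N|=-\ell
\]
is increasing too. So $\ell=0$, and $|N|$ is a non-negative local martingale from $0$. Thus $N=0$. By the occupation formula, $0=\langle N\rangle(\tau)=4\int_0^\infty|Y_v-\widetilde Y_v|\,dy$, and right-continuity completes the proof.
\end{proof}

For a right-continuous increasing family $S$ of stopping times and $0\le y<x$, put
\begin{gather*}
\sigma(x)=S(x)\wedge\tau,\qquad T(x)=\inf\{t\ge\sigma(x)\colon B(t)=x\},\\
R(y,x)=L(y,T(x)\wedge\tau)-L(y,\sigma(y)),
\end{gather*}
and define $\sigma(0)$ and $T(0)$ in the same way. Thus $R(y,x)$ is the part of $Y'(y)$ that accrues before $T(x)$. Since $L(x,T(x))=Y_v(x)$, the event $E=\{T(x)<\tau\}$ coincides a.s.\ with $\{Y'(x)>0\}$. Off this event, $R(y,x)=Y'(y)$. On it, the law of $R(y,x)$ can be recovered by deconvolution.

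\begin{lemma}\label{lmdeconv}
The measure $\bP(R(y,x)\in\,\cdot\,,\,Y'(x)>0)$ depends on $S$ only through the law of $(Y'(y),Y'(x))$.
\end{lemma}

\begin{proof}
On $E$ let $V=v-L(0,T(x))\in[0,v]$. Apply the strong Markov property at $T(x)$ and at the next zero of $B$, and then the Ray--Knight theorem. For $\lambda,\lambda'\ge0$ this gives
\[
\bE\big[e^{-\lambda Y'(y)-\lambda'Y'(x)};Y'(x)>0\big]=c\;\bE\big[e^{-\lambda R(y,x)-\kappa V};E\big],
\]
where
\[
\kappa=\frac{w}{1+2yw},\qquad w=\lambda+\frac{\lambda'}{1+2(x-y)\lambda'}.
\]
Here $c>0$ is the joint Laplace transform of the local times at $y$ and $x$ of a Brownian motion run from $x$ until it hits $0$. It does not depend on $S$.

Fix $\lambda$. As $\lambda'$ varies, $\kappa$ ranges over a non-degenerate interval. The expectation on the right is an entire function of $\kappa$, because $V$ is bounded. So its value at $\kappa=0$ is determined by the law of $(Y'(y),Y'(x))$.
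\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrigid}]
Let $\zeta$ be the absorption level of $Y'$, and define $\nu_v$ from $Y'$ as in Theorem \ref{thmnu}(ii). By the law of $Y'$, almost surely $\nu_v\le\nu$ and $\nu_v\{x\}=Y'(x-)-Y'(x)$ for all $x\ge0$.

\emph{Step 1: reduction to a frontier.} Suppose that $y<x$ and $T(x)<T(y)$. Then $B$ avoids $y$ on $[\sigma(y),T(x)]$ and ends at $x$, so $B>y$ on this interval. Hence $T(x)<\tau$ and $R(y,x)=0$. For $S_\nu$ this last event is null, because $L(y,\,\cdot\,)$ increases immediately after $S_\nu(y)<S_\nu(x)$. By Lemma \ref{lmdeconv} it is null for $S$ as well. So $T$ is a.s.\ increasing on $\bD$, and by (F2) it extends to a frontier with profile $Y_v$. This frontier has the same process $Y'$ as $S$. In Steps 2--4 we may therefore assume that $S$ is a frontier. Then $T(x)\wedge\tau=\sigma(x)$, and $\zeta=G(\tau)$ by (F3).

\emph{Step 2: a second moment identity.} Define
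\[
\Gamma(x)=K(\sigma(x))-\nu_v[0,x].
\]
If $\sigma(x-)<\sigma(x)$, then $G=x$ between these times. So by \eqref{flux}, the jump of $K\circ\sigma$ at any $x\ge0$ is $L(x,\sigma(x))-L(x,\sigma(x-))=\nu_v\{x\}$. Hence $\Gamma$ is continuous, $\Gamma(0)=0$, and $\Gamma$ is constant after $\zeta$. It is adapted to $(\cF_{\sigma(x)})$, because $\nu_v[0,x]$ is $\cF_\tau$-measurable and equals $\nu[0,x]$ on $\{\sigma(x)<\tau\}$.

Let $0\le y<x$. We have $B(\sigma(x))=x$ if $x<\zeta$, and $B(\sigma(x))=0$ otherwise. Also $B\le G$ at $\sigma(y)$ and at $\sigma(x)$. Take the increments of \eqref{tanaka} over $[\sigma(y),\sigma(x)]$, with the second formula at level $y$, and subtract. This gives
\begin{equation}\label{key}
R(y,x)-2(x-y)1\{x<\zeta\}-\nu_v(y,x]=\Gamma(x)-\Gamma(y)+N(y,x),
\end{equation}
where $N(y,x)=-2\int_{\sigma(y)}^{\sigma(x)}1\{y<B\le G\}\,dB$. By the occupation formula, this integral has quadratic variation $4\int_y^xR(z,x)\,dz$. Since $\bE R(z,x)\le\bE Z_v(z)=v$, we get
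\begin{equation}\label{iso}
\bE[N(y,x)\mid\cF_{\sigma(y)}]=0,\qquad\bE N(y,x)^2=4\int_y^x\bE R(z,x)\,dz<\infty.
\end{equation}

All this applies in particular to $S_\nu$. For $S_\nu$ the process $\Gamma$ vanishes on $[0,\zeta)$, and hence everywhere. Put $\mu(dx)=2\,dx+\nu(dx)$. For $S_\nu$, then, $\bE R(y,x)\le\mu(y,x]$, and the left side of \eqref{key} has second moment $4\int_y^x\bE R(z,x)\,dz$.

The left side of \eqref{key} equals $R(y,x)-\mu(y,x]$ on $\{Y'(x)>0\}$. On the complement it is a fixed functional of $Y'$. By Lemma \ref{lmdeconv}, its law is therefore the same for $S$ as for $S_\nu$, and so is the law of each $R(z,x)$. For $S$ we conclude that
\begin{equation}\label{moment}
\bE\big(\Gamma(x)-\Gamma(y)+N(y,x)\big)^2=\bE N(y,x)^2\le4(x-y)\,\mu(y,x].
\end{equation}

\emph{Step 3: $\Gamma$ vanishes.} For $J=(y,x]$ write $\Gamma_J=\Gamma(x)-\Gamma(y)$, which is in $L^2$ by \eqref{moment}. For any $\xi_J\in L^2(\cF_{\sigma(y)})$, equations \eqref{iso} and \eqref{moment} give
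\begin{equation}\label{local}
\bE\Gamma_J^2=-2\,\bE\big[(\Gamma_J-\mu(J)\xi_J)N(y,x)\big]\le4\sqrt{|J|\,\mu(J)\,\bE(\Gamma_J-\mu(J)\xi_J)^2}.
\end{equation}
Fix an integer $p\ge1$ and let $\|\cdot\|$ be the norm of $L^2(\Omega\times(0,p],\bP\otimes\mu)$. Let $J$ run over the dyadic intervals of length $2^{-n}$ in $(0,p]$, and put
\[
C_n=\sum_J1_J\,\Gamma_J/\mu(J),\qquad H=\sum_J1_J\,\xi_J.
\]
Divide \eqref{local} by $\mu(J)$, sum over $J$ and use the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{global}
\|C_n\|^2\le4\sqrt p\,\|C_n-H\|.
\end{equation}
Taking $H=0$ shows that $\|C_n\|\le4\sqrt p$. Now $(C_n)$ is a martingale on the finite measure space $\Omega\times(0,p]$, for the $\sigma$-fields generated by $\omega$ and the dyadic intervals. So it converges in $L^2$ to some $C$, and $\Gamma(x)=\int_{(0,x]}C\,d\mu$ for $x\le p$.

Being continuous and adapted, $\Gamma$ is $(\cF_{\sigma(x)})$-predictable. So its density $C$ can be chosen predictable \cite[Proposition I.3.13]{JS}. A process $H$ that is admissible for one $n$ is admissible for all larger $n$, so \eqref{global} gives $\|C\|^2\le4\sqrt p\,\|C-H\|$. These processes $H$ are dense among the predictable elements of $L^2(\bP\otimes\mu)$. Hence $C=0$ and $\Gamma=0$.

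\emph{Step 4: identification.} Let $t\le\tau$ and $x=G(t)\le\zeta$. Then $\sigma(x-)\le t\le\sigma(x)$, so $\Gamma=0$ implies
\begin{equation}\label{curve}
\nu[0,G(t))\le K(t)\le\nu[0,G(t)].
\end{equation}
The same holds for $S_\nu$. So Lemma \ref{lmpath} applies to $S$ and $S_\nu$, and they have the same $Y_v$ and $Y'$. Their profiles then agree on $[0,\zeta)$. By (F1) and right-continuity, so do the frontiers. In particular, applying this to the frontier $S_\delta$ of \cite{PW} for all $v$ shows that $S_{\delta\,dx}=S_\delta$.

\emph{Step 5: constant dimension.} Let $\nu(dx)=\delta\,dx$, and return to the original family $S$. For $r\in\bD$ with $0<r<\zeta$, we have shown that $S(r)\le T(r)=S_\delta(r)$ and $L(r,S(r))=L(r,S_\delta(r))$. For dyadic $q<r$, the variable $L(r,S_\delta(r))-L(r,S_\delta(q))$ is the difference at level $r$ of the solutions of \eqref{weq} for $\delta\,dx$ and $\delta1\{x\le q\}dx$. By Theorem \ref{thmnu}(iii) it is distributed as a $\besq_0(\delta)$ at time $r-q$, so it is a.s.\ positive. Hence $S(r)\ge S_\delta(r-)$. Finally $S_\delta(r-)=S_\delta(r)$ a.s., because $S_\delta$ is an inverse local time \cite[Theorem 8]{PW} and so a subordinator. Right-continuity extends $S=S_\delta$ to all of $[0,\zeta)$.
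\end{proof}

\begin{proof}[Proof of Theorem \ref{thmind}]
One direction is Theorem \ref{thmnu}. Conversely, assume independence. From $Y(x)1\{Y'_v(x)>0\}\le Z_v(x)$ and (F3) we get $\bE Y(x)\,\bP(G(\tau(v))>x)\le v$. As $G(\tau(v))\to\infty$, the function $\bE Y$ is locally bounded. So in Lemma \ref{lmlevel}, $I(Y)$ is a martingale, and $\nu[0,x]:=\bE A(x)=\bE Y(x)$ defines a Radon measure.

Put $D=Z_v-Y=v-A+N$, where $N=I(Z_v)-I(Y)$ is a martingale. By Lemma \ref{lmyw}(b) and (F3), $Y_v'=D^+$ is absorbed at $\zeta=G(\tau(v))$. The jumps of $Y$ on $[0,\zeta)$, including $Y(0)$, can be read off $Y'_v$. Letting $v\to\infty$, we see that the jumps of $Y$ are independent of themselves. So they are deterministic, and they are the atoms of $\nu$. Thus $C=A-\nu[0,\,\cdot\,]$ is continuous with $C(0)=0$.

Fix $v$ and let $(\cH_x)$ be the filtration generated by $Y'_v$. For $y<x$ and bounded $\cH_y$-measurable $\xi$, the martingale property of $I(Y)$ and independence give
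\[
\bE[\xi(A(x)-A(y))]=\bE[\xi(Y(x)-Y(y))]=\bE[\xi]\,\nu(y,x].
\]
By a monotone class argument, $\bE\int_0^xH\,dC=0$ for every bounded $(\cH_x)$-predictable $H$. We use this for $H=\xi1_{(y,x]}1_{(0,\zeta]}$. The process $\widehat N(x)=(N-C)(x\wedge\zeta)$ is continuous and equals $Y_v'(x)-v+\nu[0,x]$ for $x<\zeta$, so it is $(\cH_x)$-adapted. It is therefore an $(\cH_x)$-martingale, with quadratic variation $4\int_0^xY_v'\,dy$.

Now $\widehat D=v-\nu[0,\,\cdot\,]+\widehat N$ agrees with $D$ on $[0,\zeta]$ and decreases afterwards. So $\widehat D^+=Y_v'$, and $\widehat D$ is a weak solution of \eqref{sde}. Thus $Y_v'$ is a $\besq_v(-\nu)$ for every $v$, and Theorem \ref{thmrigid} gives $S=S_\nu$.
\end{proof}

\section{Some examples, and a converse to additivity}\label{secex}

\begin{proof}[Proof of Proposition \ref{propex}(a)]
We write $\besq_0(\delta)$ as a mixture of two $h$-transforms with positive drifts. We then choose between them by looking at the path below the frontier. For $1\le x\le2$ let
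\[
k(x,y)=(5-2x)^{-\delta/2}\exp\big(-y/(5-2x)\big).
\]
This is $\bE[e^{-Y(2)}\mid Y(x)=y]$ for a $\besq(\delta)$ process $Y$. With $\eps=\min(\delta,4)/16$, the functions $h_1=\frac12+\eps k$ and $h_0=\frac12-\eps k$ are space-time harmonic, at least $\frac14$, and sum to $1$. Put $b_i=\delta+4y\,\partial_yh_i/h_i$ for $1\le x\le2$, and $b_i=\delta$ otherwise. Since $y|\partial_yk|<1$, we have $|b_i-\delta|<16\eps\le\delta$. So $b_i$ is positive and bounded, and it is Lipschitz in $y$.

Corollary \ref{cordiff}, with $\nu=0$, gives natural frontiers $S^0$ and $S^1$ for these drifts. By Girsanov's theorem, the law of the profile $Y^i$ of $S^i$ has density $h_i(2,Y(2))/h_i(1,Y(1))$ with respect to $\besq_0(\delta)$. By Lemma \ref{lmeq} and (F1), $S^0=S^1=S_\delta$ on $[0,1]$.

Let $V=L(0,S_\delta(1))$. For the frontier $S_\delta$ we have $\{V\le v\}=\{Y'_v(1)>0\}$ a.s. So $V$ is a function of the noise below $1$, and it is independent of the profile of $S_\delta$. Its law is continuous, since the absorption level of a $\besq_v(-\delta)$ is distributed as $v/(2\gamma)$ with $\gamma$ a gamma variable of parameter $1+\delta/2$. Let $U$ be the uniform variable obtained by applying to $V$ its distribution function. Given the noise below $1$, the law of $Y^i$ after level $1$ depends only on $Y^i(1)$. So $U$ is independent of $Y^i$.

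Define $\theta=1\{U\le h_1(1,Y^1(1))\}$ and $S=S^\theta$. As $\theta$ is known at time $S_\delta(1)$, this is a natural frontier. As $\theta$ is a function of the noise below $1$, it is level-adapted. For a bounded functional $\Psi$ and a $\besq_0(\delta)$ process $Y$,
\[
\bE\Psi(Y^\theta)=\sum_{i=0}^1\bE\big[h_i(1,Y^i(1))\Psi(Y^i)\big]=\sum_{i=0}^1\bE\big[h_i(2,Y(2))\Psi(Y)\big]=\bE\Psi(Y).
\]
Finally, $b_1<\delta<b_0$ on $[1,2]\times(0,\infty)$. So the flux of $S$ at level $2$ differs from $2\delta$ a.s., and $S\ne S_\delta$ a.s.
\end{proof}

For the remaining proofs, let $f\ge0$ be continuous with compact support. For Brownian motion started at $z\ge0$, with hitting times $T_a$, put
\[
\phi(z)=\bE_z\big[e^{-\int_0^{T_0}f(B)dt}\big],\qquad\psi_a(z)=\bE_z\big[e^{-\int_0^{T_0}f(B)dt};T_0<T_a\big].
\]
These functions solve $u''=2fu$ on $(0,\infty)$ and on $(0,a)$, respectively. Hence
\begin{equation}\label{psi}
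\psi_a(z)=\phi(z)\big(1-s(z)/s(a)\big)^+,\qquad\text{where}\quad s(z)=\int_0^z\phi(y)^{-2}dy.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propex}(b)]
Let $n$ be the It\^o measure of reflecting Brownian motion, normalized by $n(\sup e>h)=1/h$. Take the frontier $S_4$, for which $B-G$ is a skew Brownian motion. Index the excursions of $B-G$ by the value $z$ of $G$. By \cite[proof of Lemma 7]{PW}, the positive excursions form a Poisson process of intensity $2\,dz\,n(de)$, independent of the negative ones.

Call a positive excursion red if it attains its maximum in the first half of its lifetime, and blue otherwise. Time reversal preserves $n$ and occupation measures, and it swaps the colours. So, as far as occupation measures are concerned, the two colours form independent Poisson processes of intensity $dz\,n(de)$.

Let $\alpha$ be the index of the first red excursion during which $B$ reaches $1$. This excursion ends at the stopping time $S_4(\alpha)$. Let $S(x)=S_4(x)$ for $x\le\alpha$. For $x>\alpha$, let $S(x)$ be the first passage time above $x$ after $S_4(\alpha)$. This is a natural frontier with flux $4(x\wedge\alpha)$. Its profile $Y$ is the occupation density of $B$ during the positive excursions of index at most $\alpha$.

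Write $f_z(e)=\int f(z+e(t))\,dt$, the integral being over the lifetime of $e$. The excursions of Brownian motion above its running minimum also have intensity $dz\,n(de)$. So, with $\psi=\psi_1$, for a.e.\ $z\in(0,1)$,
\[
-\frac{\phi'(z)}{\phi(z)}=n\big(1-e^{-f_z}\big),\qquad-\frac{\psi'(z)}{\psi(z)}=n\big(1-e^{-f_z}1\{z+\sup e<1\}\big).
\]
Separating the blue excursions, the red ones before $\alpha$ and the one at $\alpha$, we find
\[
\bE\big[e^{-\int fY\,dx};\alpha\in dz\big]=\phi(z)\psi(z)\,n\big(e^{-f_z};z+\sup e\ge1\big)\,dz=(\phi'\psi-\phi\psi')(z)\,dz.
\]
This Wronskian does not depend on $z$. So $\alpha$ is uniform on $(0,1)$ and independent of $Y$.

The family $(Y_v',v\ge0)$ is a function of $\alpha$, the negative excursions of index at most $\alpha$, and the increments of $B$ after $S_4(\alpha)$. Its conditional law given $(Y,\alpha)$ thus depends only on $\alpha$. Hence it is independent of $Y$. As the flux is random, $S$ is not of the form $S_\nu$.
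\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}(c)]
Let $\sigma$ be the first zero of $B$ after $T_1$, and let $S(x)$ be the first passage time above $x$ after $\sigma$. Then $Y=L(\,\cdot\,,\sigma)$. By the strong Markov property at $T_1$, the variables $Y(0)$ and $Y(1)$ are independent, and both are exponential with mean $2$. But by Lemma \ref{lmeq}, a process as in Theorem \ref{thmall}(b) dominates a $\besq(0)$ with the same starting value. It therefore satisfies $\bE[Y(1)\mid Y(0)]\ge Y(0)$, which fails here.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propconv}]
By the first Ray--Knight theorem, $\besq_0(2\cdot1\{x\le z\}dx)$ is the law of the local times of Brownian motion run from $z$ until $T_0$. By additivity, the Laplace functional of $\besq_0(\delta\,1\{x\le z\}dx)$ is the $(\delta/2)$-th power of the Laplace functional of that law. Add a point mass at $a>0$ to $f(x)dx$ and let its weight tend to infinity. This gives
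\[
\bE\big[e^{-\int fY\,dx}1\{Y(a)=0\}\,\big|\,Y'\big]=\psi_a(\zeta)^{\delta/2}\quad\text{on }\{\zeta\le a\}.
\]
Let $Z=Y+Y'$. Then $Z(a)=0$ if and only if $\zeta\le a$ and $Y(a)=0$. So by \eqref{psi},
\[
s(a)^{\delta/2}\,\bE\big[e^{-\int fZ\,dx};Z(a)=0\big]=\int_{[0,\infty)}\big((s(a)-t)^+\big)^{\delta/2}\,\pi(dt),
\]
where $\pi(dt)=\bE[e^{-\int fY'dx}\phi(\zeta)^{\delta/2};\,\zeta<\infty,\,s(\zeta)\in dt]$ is a finite measure.

The left side is determined by the law of $Z$, and $s$ is a homeomorphism of $[0,\infty)$. Taking Laplace transforms in the variable $s(a)$ shows that $\pi$ is determined as well. Integrating $\phi(s^{-1}(t))^{-\delta/2}$ against $\pi$, we recover $\bE[e^{-\int fY'dx};\zeta<\infty]$. By Theorem \ref{thmnu}, a $\besq_v(-\delta)$ satisfies the hypotheses of the proposition, so it gives the same value. The case $f=0$ shows that $\zeta<\infty$ a.s., and general $f$ then identifies the law of $Y'$.
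\end{proof}

\section{Related developments in the literature}\label{seclit}

The closest work after \cite{PW} concerns squared Bessel flows. The papers \cite{AHS,AWY} develop the white noise description used in Section \ref{secexist}. The dimensions in \cite{AWY} are constant, or change at finitely many stopping levels, and the link with stopping times of $B$ goes through skew Brownian motion. A\"id\'ekon, Shi and Wang \cite{ASW} use coupled flows to find marked stable processes in Brownian local times. The second question of \cite{PW} concerns the conditional law of one squared Bessel process given its sum with another. For the Jacobi processes that govern such questions, see \cite{WY,Pal,AHSJ}.

Barlow, Burdzy, Kaspi and Mandelbaum \cite{BBKM} proved strong existence and uniqueness for variably skewed Brownian motion, $X=B-g(\ell)$. Here $\ell$ is the symmetric local time of $X$ at $0$, and $g$ is differentiable with $|g'|<1$. For a frontier, the symmetric local time of $X=B-G$ is $K+G$. So \eqref{curve} says that $S_\nu$ gives a strong solution of this equation for $g(u)=\inf\{x\colon x+\nu[0,x]>u\}$. This can be any unbounded increasing $1$-Lipschitz function with $g(0)=0$. We thus need no smoothness and allow slope $1$, while \cite{BBKM} does not need monotonicity. For smooth $g$, their solution offers another route to $S_\nu$.

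Branching diffusions with state-dependent drift have other Ray--Knight representations. These add a local time drift to the Brownian motion \cite{NRW,LPW}, or prune the tree that it encodes \cite{BFF}. Li \cite{Li} constructs processes with dependent immigration from Poisson families of excursions. In Theorem \ref{thmall} and Corollary \ref{cordiff} the Brownian path is left unchanged, and the drift comes entirely from the choice of stopping times.

\end{document}
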